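\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cQ{\mathcal Q}
\def\cC{\mathcal C}
\def\dimH{\dim_{\mathrm H}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Distance sets and regularity of norms]{Falconer's distance problem and\\ H\"older regularity of planar norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Falconer's distance conjecture fails for planar norms which are almost as smooth and almost as convex as the Euclidean norm. For every $\alpha\in(0,1)$ there is a $C^{1,\alpha}$ norm, uniformly convex of power type $2/\alpha^2$, for which some compact set of dimension $2-\alpha$ determines a null set of distances. In the other direction we prove distance theorems for all $C^{1,\alpha}$ norms, with no curvature hypothesis. For distances from a pin ranging over the plane, we determine the critical dimension for every modulus of continuity of the normal.
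\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^2$ be an origin-symmetric convex body and let $\|\cdot\|_K$ be the norm with unit ball $K$. For compact $E\subset\R^2$ and $x\in\R^2$ consider the distance set and the pinned distance set
\[
\Delta_K(E)=\{\|y-y'\|_K: y,y'\in E\},\qquad \Delta_{K,x}(E)=\{\|y-x\|_K:y\in E\}.
\]
The \emph{Falconer exponent} $\tau(K)$ is the infimum of all $s$ such that $\dimH E>s$ implies $|\Delta_K(E)|>0$. We also consider the infimum $\tau_*(K)$ of all $s$ such that $\dimH E>s$ implies $|\Delta_{K,x}(E)|>0$ for all $x$ in a set of positive area. Both exponents lie in $[1,2]$, and Falconer's conjecture for $K$ is the statement $\tau(K)=1$.

We study two questions. How regular can a norm be if the conjecture fails for it? And how little regularity suffices for a nontrivial theorem, that is, for $\tau(K)<2$?

For the Euclidean norm Falconer \cite{falconer} proved $\tau\le 3/2$. Wolff \cite{wolff}, using the method of Mattila \cite{mattila87}, improved this to $4/3$. Guth, Iosevich, Ou and Wang \cite{giow} obtained $5/4$, also for norms whose unit circle is smooth and positively curved. The Euclidean conjecture was recently proved in \cite{openai} (see also \cite{biy}), and it was extended in \cite{curved} to all norms with $C^\infty$ unit sphere of positive curvature. For nonsmooth $K$ there are sufficient conditions in terms of Fourier decay of arclength on $\partial K$, see Iosevich and \L aba \cite{il}.

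The conjecture fails for polygons, see Konyagin and \L aba \cite{kl} and Falconer \cite{falconer-poly}. Whether it can fail for strictly convex $K$ was left open in \cite{kl}. Bishop, Drillick and Ntalampekos \cite{bdn} showed that $\tau(K)=2$ whenever $K$ has countably many extreme points, and also for certain strictly convex $C^1$ bodies which are extremely well approximated by polygons. To our knowledge no counterexample was known with a H\"older continuous normal, or with a modulus of convexity of power type.

Our first result gives counterexamples with both properties, and with exponents arbitrarily close to those of the circle. We write $\nu(z)$ for the outer unit normal at $z\in\partial K$.

\begin{thm}\label{thm:counter}
Let $0<\alpha<1$. There is an origin-symmetric convex body $K\subset\R^2$ with $C^1$ boundary and
\begin{equation}\label{eqn:twosided}
c\,|z-z'|^{\frac{2}{\alpha^2}-1}\le|\nu(z)-\nu(z')|\le C|z-z'|^{\alpha},\qquad z,z'\in\partial K,
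\end{equation}
and there is a compact set $E$ with $\dimH E=2-\alpha$, such that
\begin{equation}\label{eqn:null}
|\Delta_K(E)|=0,\qquad |\Delta_{K,x}(E)|=0\ \text{ for almost every }x\in\R^2.
\end{equation}
Given $0<\beta<\alpha$, the curve $\partial K$ can be chosen arbitrarily close to a Euclidean circle in the $C^{1,\beta}$ topology.
\end{thm}

The right inequality in \eqref{eqn:twosided} says that $\partial K$ is of class $C^{1,\alpha}$. The left one makes the norm uniformly convex of power type $2/\alpha^2$. Thus for every $\epsilon>0$ Falconer's conjecture fails for a $C^{1,1-\epsilon}$ norm which is uniformly convex of power type $2+\epsilon$. In particular the theorems of \cite{openai}, \cite{curved} are not stable under $C^{1,\beta}$ perturbations of the norm, for any $\beta<1$.

The dimension of $E$ in Theorem \ref{thm:counter} is less than $2$, and this cannot be avoided. In the next result $\partial K$ may contain line segments, so that arclength need not have any Fourier decay.

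\begin{thm}\label{thm:positive}
Let $0<\alpha<1$, let $\partial K$ be of class $C^{1,\alpha}$, and let $E\subset\R^2$ be compact.

(i) If $\dimH E>2-\alpha$, then $|\Delta_{K,x}(E)|>0$ for all $x$ in a set of positive area.

(ii) If $\dimH E>2-\alpha/2$, then $|\Delta_{K,x}(E)|>0$ for some $x\in E$.
\end{thm}

By Theorem \ref{thm:counter}, part (i) is sharp, and its conclusion can fail when $\dimH E=2-\alpha$. For the Euclidean norm the corresponding statements, with $\alpha=1$, go back to Peres and Schlag \cite{ps}. Part (i) is related to work on sums $E+\Gamma$ with a convex curve $\Gamma$. Simon and Taylor \cite{st} treat curves of nonvanishing curvature, and Iosevich, Li, Palsson, Taylor and Yavicoli \cite{ilpty} treat curves whose curvature measure has a nonzero absolutely continuous part. In Theorem \ref{thm:positive} the curvature measure may be purely singular.

Both results extend to general moduli of continuity. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Its \emph{index} is
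\[
\alpha(\omega)=\liminf_{r\to0}\frac{\log\omega(r)}{\log r}\in[0,1].
\]
We write $K\in C^{1,\omega}$ if $\partial K$ is $C^1$ and $|\nu(z)-\nu(z')|\le C\omega(|z-z'|)$.

\begin{thm}\label{thm:moduli}
Let $\omega$ be a modulus of index $\alpha$. Then
\[
\max_{K\in C^{1,\omega}}\tau_*(K)=2-\alpha,\qquad\quad 2-\alpha\le\sup_{K\in C^{1,\omega}}\tau(K)\le 2-\frac\alpha2 .
\]
In particular, $\tau(K)<2$ for all $K\in C^{1,\omega}$ if and only if $\omega(r)=O(r^\beta)$ for some $\beta>0$. Every number in $[1,2]$ equals $\tau_*(K)$ for some strictly convex $K$ with $C^1$ boundary.
\end{thm}

We do not determine the supremum of $\tau(K)$ when $\alpha>0$; see \S\ref{sec:problems}.

The construction uses a sparse sequence of scales. At each of them $\partial K$ looks like a polygon with rounded corners, and sides and corners are treated by different mechanisms. The slopes of the sides lie in an arithmetic progression. Locally $E-E$ looks like the rectangular grid which Elekes \cite{elekes} used to show sharpness of the Szemer\'edi--Trotter theorem, and this grid has few projections along all sides at once. H\"older continuity of the normal forces the corners to occupy an $\alpha$-dimensional set of directions. We place them by an averaging argument so that they see a part of $E-E$ of dimension at most $1$. Lattices at sparse scales are a familiar source of counterexamples in this subject, see \cite{falconer}, \cite{kl}, \cite{bdn}. The new points are the treatment of the corners and the quantitative control of smoothness and convexity.

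For Theorem \ref{thm:positive} we follow the $L^2$ method of \cite{falconer}, \cite{mattila87}, \cite{ps}. We replace arclength by the curvature measure, and pointwise Fourier decay by decay on average along rays. Weighting by curvature is familiar from the theory of maximal averages, cf.\ \cite{ss}.

\subsection*{Summary of the paper}
\begin{itemize}
\item[--] In \S\ref{sec:prelim} we reduce Theorems \ref{thm:counter} and \ref{thm:moduli} to Theorem \ref{thm:positive} and Proposition \ref{prop:main}, and list some open problems.
\item[--] In \S\ref{sec:L2} we prove Theorem \ref{thm:positive}.
\item[--] In \S\ref{sec:norm} and \S\ref{sec:set} we construct the norm and the set.
\item[--] In \S\ref{sec:cover} we estimate the distance sets and finish the proof of Proposition \ref{prop:main}.
\end{itemize}

\subsection*{Notation}
We use $|\cdot|$ for Lebesgue measure and for the Euclidean norm, and $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. The notation $A\lesssim B$ means $A\le CB$ with an unimportant constant $C$. The oscillation of $g$ on an interval $J$ is $\osc_Jg$. Dyadic intervals are closed, and values of step functions at their jumps are ignored.

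\section{Setup and preliminary reductions}\label{sec:prelim}

\subsection{Frostman measures}
If $E$ is compact and $0<s<\dimH E$, then $E$ carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^s$. For such a measure and $R\ge1$,
\begin{gather}
\int_{|\xi|\le R}|\widehat\mu(\xi)|^2d\xi\lesssim R^{2-s},\label{eqn:frost1}\\
\int|f|^2d\mu\lesssim R^{2-s}\|f\|_2^2\qquad\text{if }\operatorname{supp}\widehat f\subset B(0,R).\label{eqn:frost2}
\end{gather}
These facts are standard, see \cite{mattila-book}. Both inequalities follow from $\|\mu*|\phi_R|\|_\infty\lesssim R^{2-s}$, where $\phi_R=R^2\phi(R\,\cdot)$ and $\phi$ is a Schwartz function with $\widehat\phi=1$ on the unit ball.

\subsection{The main construction}
The negative results all come from the following proposition.

\begin{prop}\label{prop:main}
Let $\omega$ be a modulus of index $\alpha<1$. There are a strictly convex origin-symmetric body $K\in C^{1,\omega}$ and a compact set $E$ with $\dimH E=2-\alpha$ for which \eqref{eqn:null} holds. If $\alpha>0$, then the left inequality in \eqref{eqn:twosided} holds, and for $0<\beta<\alpha$ one can take $\partial K$ arbitrarily close to a circle in $C^{1,\beta}$.
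\end{prop}

Theorem \ref{thm:counter} is the case $\omega(r)=r^\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:moduli} given Theorem \ref{thm:positive} and Proposition \ref{prop:main}]
If $0<\beta<\alpha$, then $\omega(r)\lesssim r^\beta$ for $r\le1$. By Theorem \ref{thm:positive}, every $K\in C^{1,\omega}$ satisfies $\tau_*(K)\le2-\alpha$ and $\tau(K)\le2-\alpha/2$. These bounds are trivial if $\alpha=0$. If $\alpha<1$, the body in Proposition \ref{prop:main} has $\tau_*(K)\ge 2-\alpha$ and $\tau(K)\ge2-\alpha$. If $\alpha=1$, the same is true for the disk, which belongs to $C^{1,\omega}$ because $\omega(r)\ge r$ on $[0,1]$. The last two assertions follow, since every $\alpha\in[0,1]$ is the index of a modulus.
\end{proof}

\subsection{Open problems}\label{sec:problems}
It is natural to ask whether $\tau(K)\le2-\alpha$ for every $C^{1,\alpha}$ norm. For $\alpha=1$ this would contain the planar Falconer conjecture, and the $L^2$ argument below does not reach it. We also do not claim that the convexity exponent $2/\alpha^2$ in Theorem \ref{thm:counter} is the smallest possible one for a given $\alpha$.

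\section{Proof of Theorem \ref{thm:positive}: An $L^2$ estimate}\label{sec:L2}

Write $e(\theta)=(\cos\theta,\sin\theta)$. Let $\zeta(\theta)$ be a point of $\partial K$ with outer normal $e(\theta)$; it is unique for all but countably many $\theta$. Let $\eta$ be the image of $d\theta/2\pi$ under $\zeta$. This is the normalized curvature measure of $\partial K$.

\begin{lem}\label{lem:decay}
If $\partial K$ is of class $C^{1,\alpha}$, $0<\alpha<1$, then
\[
\int_{-2}^2|\widehat\eta(t\xi)|^2dt\lesssim(1+|\xi|)^{-\alpha},\qquad\xi\in\R^2.
\]
\end{lem}

\begin{proof}
Let $\xi=Re(\theta_0)$. We may assume $R\ge1$. For $k\ge0$ the set of angles with
\[
2^{-k-2}\pi<\dist(\theta,\theta_0+\pi\Z)< 2^{-k-1}\pi
\]
consists of four intervals modulo $2\pi$. Let $I$ be one of them and let $\theta<\theta'$ lie in $I$. Along the arc from $\zeta(\theta)$ to $\zeta(\theta')$ the unit tangent is $e(\vartheta+\pi/2)$ with $\vartheta\in[\theta,\theta']$. Its inner product with $\xi$ is $-R\sin(\vartheta-\theta_0)$, which has constant sign and size $\gtrsim2^{-k}R$. By this and the H\"older condition,
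\[
|\xi\cdot(\zeta(\theta')-\zeta(\theta))|\gtrsim2^{-k}R\,|\zeta(\theta')-\zeta(\theta)|\gtrsim2^{-k}R\,|\theta'-\theta|^{1/\alpha}.
\]
Let $\rho_I$ be the image of $d\theta/2\pi$ on $I$ under $\theta\mapsto\xi\cdot\zeta(\theta)$. It has total mass $\lesssim2^{-k}$ and gives mass $\lesssim(2^k/R)^\alpha$ to each unit interval. The Fourier transform of the indicator function $b$ of $[-\frac12,\frac12]$ is bounded below on $[-2,2]$. Hence
\[
\int_{-2}^2|\widehat{\rho_I}(t)|^2dt\lesssim\|\rho_I*b\|_2^2\le\|\rho_I*b\|_1\|\rho_I*b\|_\infty\lesssim2^{-k(1-\alpha)}R^{-\alpha}.
\]
Since $\widehat\eta(t\xi)=\sum_I\widehat{\rho_I}(t)$ and $\alpha<1$, the triangle inequality in $L^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Choose $s<\dimH E$ with $s>2-\alpha$ in case (i) and $s>2-\alpha/2$ in case (ii), and let $\mu$ be a Frostman measure on $E$ with exponent $s$. Let $\lambda$ be Lebesgue measure on $\R^2$ in case (i), and let $\lambda=\mu$ in case (ii). The set
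\[
S=\{(x,t)\in\R^2\times[-2,2]:|t|\in\Delta_{K,x}(E)\}
\]
is compact. By Fubini's theorem it suffices to show that $(\lambda\times dt)(S)>0$.

Fix $\psi\in C^\infty_c(B(0,1))$ with $\psi\ge0$, $\widehat\psi\ge0$ and $\int\psi=1$. For $0<\epsilon<1$ put $\mu_\epsilon=\mu*\epsilon^{-2}\psi(\cdot/\epsilon)$ and
\[
U_\epsilon(x,t)=\int\mu_\epsilon(x-tz)\,d\eta(z),\qquad|t|\le2.
\]
This function is nonnegative and is supported in
\[
S_\epsilon=\{(x,t)\in\R^2\times[-2,2]:\dist(|t|,\Delta_{K,x}(E))\le C\epsilon\}.
\]
The sets $S_\epsilon$ are compact and decrease to $S$ as $\epsilon\to0$.

Decompose $U_\epsilon=\sum_{k\ge0}U_\epsilon^k$ smoothly in the $x$-frequency, so that $|\xi|\lesssim1$ for $k=0$ and $|\xi|\approx2^k$ for $k\ge1$. By Plancherel's theorem, Lemma \ref{lem:decay} and \eqref{eqn:frost1},
\[
\int_{-2}^2\int|U^k_\epsilon|^2dx\,dt\lesssim2^{k(2-s-\alpha)}.
\]
By \eqref{eqn:frost2} the same integral with respect to $d\mu\,dt$ is $\lesssim2^{k(4-2s-\alpha)}$. In each case the relevant exponent is negative, so
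\begin{equation}\label{eqn:L2}
\|U_\epsilon\|_{L^2(\lambda\times dt)}\lesssim1\quad\text{uniformly in }\epsilon.
\end{equation}

Let $\chi(t)=(1-|t|)_+$, so that $\widehat\chi\ge0$. In case (i) we have $\iint U_\epsilon\chi\,d\lambda\,dt=1$. In case (ii),
\[
\iint U_\epsilon\chi\,d\mu\,dt=\frac1{(2\pi)^2}\int|\widehat\mu(\xi)|^2\,\widehat\psi(\epsilon\xi)\int\widehat\chi(\xi\cdot z)\,d\eta(z)\,d\xi\gtrsim1,
\]
because the integrand is nonnegative and is bounded below near $\xi=0$. The Cauchy--Schwarz inequality and \eqref{eqn:L2} now give $(\lambda\times dt)(S_\epsilon)\gtrsim1$. Let $\epsilon\to0$.
\end{proof}

\section{Construction of the norm}\label{sec:norm}

From here on we fix a modulus $\omega$ of index $\alpha<1$.

\subsection{Parameters}\label{sec:param}
Put $\alpha_j=\alpha+\frac{1-\alpha}{j+1}$ for $j\ge0$. For $j\ge1$ put
\[
s_j=2-\alpha_{j-1},\qquad\theta_j=\tfrac12(\alpha_{j-1}-\alpha_j)>0 .
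\]
Then $1\le s_j=2-\alpha_j-2\theta_j$, and $s_j$ increases to $2-\alpha$.

Fix an integer $m_0\ge1$ and a function $w_0$ on $[0,1]$ with $\int w_0=1$ which is constant on dyadic intervals of length $2^{-m_0}$ and takes values in $2^{-m_0}\Z\cap[\frac12,3]$. The choice $w_0=1$ suffices except in \S\ref{sec:circle}. Set $n_0=0$.

We choose large integers $n_1,n_2,\dots$ successively and define
\begin{gather*}
k_j=\lceil\alpha_jn_j\rceil,\qquad m_j=\lfloor2k_j/\alpha_j^2\rfloor,\\
b_j=\lfloor s_jn_j/2\rfloor,\qquad e_j=\big\lfloor\tfrac12\big(s_j(m_j-n_j)-k_j\big)\big\rfloor,\\
\ell_j=2^{-k_j},\qquad L_j=2^{-n_j},\qquad\delta_j=2^{-m_j}.
\end{gather*}
At stage $j$ the sides of the polygon will have length $O(\ell_j)$ and thickness about $\delta_j$, and the corners will have length about $L_j$. Define powers of two $\varepsilon_j$ by
\begin{equation}\label{eqn:eps}
\varepsilon_1\cdots\varepsilon_j=\delta_j/\ell_j^{2}.
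\end{equation}

Throughout, $C_j$ denotes a constant depending only on $j$, $\alpha$, $m_0$ and $n_1,\dots,n_{j-1}$. It may change from line to line, but it \emph{does not depend on $n_j$}. Constants implied by $\lesssim$ and $O(\cdot)$ are absolute. We have
\begin{equation}\label{eqn:asymp}
|k_j-\alpha_jn_j|\le1,\qquad|m_j-2n_j/\alpha_j|\le C_j.
\end{equation}
Since $0<\alpha_j<1$ and $1\le s_j<2-\alpha_j$, the following hold once $n_j$ is large:
\begin{equation}\label{eqn:order}
\begin{gathered}
k_j>m_{j-1},\qquad n_j\ge k_j+j,\qquad m_j\ge2n_j,\qquad\varepsilon_j\le\tfrac12,\\
m_{j-1}<b_j<n_j,\qquad n_j\ge j(2m_{j-1}+4),\qquad0\le e_j\le m_j-n_j-k_j.
\end{gathered}
\end{equation}
For the bounds on $e_j$ one uses $s_j(2/\alpha_j-1)>\alpha_j$ and $(2-s_j)(2/\alpha_j-1)>\alpha_j$. We also take $n_j$ so large that
\begin{equation}\label{eqn:large}
C_j2^{-\theta_jn_j}\le1/j
\end{equation}
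for the finitely many constants $C_j$ which occur at stage $j$ below. This implies $C_j\delta_j\le L_j$. Finally, since $\alpha_j$ exceeds the index of $\omega$, the sequence $2^{\alpha_jn}\omega(2^{-n})$ is unbounded. So we can require in addition that
\begin{equation}\label{eqn:omega}
2^{n_{j-1}}\ell_j\le\omega(L_j).
\end{equation}

\subsection{A convex function}
For each $j\ge1$ let
\[
u_j\in\mathcal U_j=L_j\Z\cap[0,\ell_j/2).
\]
These numbers will be chosen in \S\ref{sec:shift}. Nothing in the present section depends on the choice. In each dyadic interval $[a,a+\ell_j]\subset[0,1]$ we call
\[
[a+u_j,\,a+u_j+L_j]\quad\text{and}\quad[a+\ell_j-u_j-L_j,\,a+\ell_j-u_j]
\]
the \emph{corners} of generation $j$. The three closed intervals which remain are the \emph{sides} of generation $j$. A side may degenerate to a point. Define
\[
w_j=\varepsilon_j\ \text{ on the sides},\qquad w_j=\varepsilon_j+(1-\varepsilon_j)\frac{\ell_j}{2L_j}\ \text{ on the corners}.
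\]
On each dyadic interval of length $\ell_j$ the function $w_j$ has mean $1$ and is symmetric about the midpoint. Moreover $\varepsilon_j\le w_j\le\ell_j/L_j$, and $w_j$ takes values in $2^{-m_j}\Z$. By \eqref{eqn:order} the product $w_0\cdots w_{j-1}$ is constant on dyadic intervals of length $\ell_j$, and
\begin{equation}\label{eqn:prod}
w_0\cdots w_{j-1}\le3\prod_{1\le i<j}2^{n_i-k_i}\le3\cdot2^{n_{j-1}}.
\end{equation}
Put
\[
g_j(t)=\int_0^tw_0\cdots w_j,\qquad\gamma_j(t)=\int_0^tg_j,\qquad D_j=2^{1+m_0+\dots+m_{j-1}}.
\]

\begin{lem}\label{lem:g}
The functions $g_j$ converge uniformly to a strictly increasing function $g$ with $g(0)=0$ and $g(1)=1$. With $\gamma(t)=\int_0^tg$ the following hold.

(i) We have $g=g_{j-1}$ on $\frac12\ell_j\Z\cap[0,1]$ and $\gamma=\gamma_{j-1}$ on $\ell_j\Z\cap[0,1]$. The values of $g$ on $\frac12\ell_j\Z\cap[0,1]$ lie in $(\ell_j/D_j)\Z$.

(ii) $|g(t)-g(t')|\lesssim\omega(|t-t'|)$. If $\alpha>0$, then also $|g(t)-g(t')|\ge c_\alpha|t-t'|^{2/\alpha^2-1}$.

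(iii) If $Z$ is a side of generation $j$ and $t_0,t\in Z$, then
\[
|\gamma(t)-\gamma(t_0)-g(t_0)(t-t_0)|\le C_j\delta_j.
\]
\end{lem}

\begin{proof}
On a dyadic interval of length $\ell_j$ the function $w_j-1$ has integral zero over each half and has vanishing first moment, while $w_0\cdots w_{j-1}$ is constant. Hence $g_j=g_{j-1}$ on $\frac12\ell_j\Z$ and $\gamma_j=\gamma_{j-1}$ on $\ell_j\Z$. In particular $g_i=g_j$ on $\ell_{j+1}\Z$ for all $i\ge j$.

Let $J$ be a dyadic interval with $\ell_{j+1}\le|J|\le\ell_j$, and let $i\ge j\ge1$. Then $\osc_Jg_i=\int_Jw_0\cdots w_j$. By \eqref{eqn:prod}, \eqref{eqn:omega} and the concavity of $\omega$,
\begin{equation}\label{eqn:upper}
\osc_Jg_i\le3\cdot2^{n_{j-1}}\ell_j\min\Big(1,\frac{|J|}{L_j}\Big)\le3\,\omega(L_j)\min\Big(1,\frac{|J|}{L_j}\Big)\le3\,\omega(|J|).
\end{equation}
By \eqref{eqn:eps} and $m_j\le2k_j/\alpha_j^2$,
\begin{equation}\label{eqn:lower}
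\osc_Jg_i\ge\tfrac12|J|\,\varepsilon_1\cdots\varepsilon_j\ge\tfrac12|J|\,\ell_j^{2/\alpha_j^2-2}\ge\tfrac12|J|^{2/\alpha_j^2-1}.
\end{equation}
For dyadic $J$ with $|J|\ge\ell_1$ we have $\osc_Jg_i=\int_Jw_0\in[\frac12|J|,3|J|]$.

The $g_i$ are increasing, so \eqref{eqn:upper} gives $\|g_i-g_j\|_\infty\le3\omega(\ell_{j+1})$ for $i\ge j$. This proves uniform convergence, and all the relations above pass to the limit. Part (i) follows, since $w_0\cdots w_{j-1}$ takes values in $(2/D_j)\Z$. An interval of length $r$ is covered by two dyadic intervals of length at most $2r$, and it contains one of length at least $r/4$. Together with $\alpha_j>\alpha$ this gives (ii) and the strict monotonicity of $g$.

The endpoints of a side $Z$ of generation $j$ lie in $\ell_{j+1}\Z$. Therefore
\[
\osc_Zg=\int_Zw_0\cdots w_j\le C_j\varepsilon_j\ell_j\le C_j\delta_j/\ell_j .
\]
Since $|Z|\le\ell_j$, this implies (iii).
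\end{proof}

\subsection{The unit ball}\label{sec:ball}
Let
\[
z(t)=(t,\,1+\gamma(1)-\gamma(t)),\qquad0\le t\le1.
\]
This arc starts on the vertical axis with a horizontal tangent and ends at $(1,1)$ with slope $-1$. Let $G$ be the group of the eight symmetries of the square $[-1,1]^2$. The images of the arc under $G$ form a closed $C^1$ curve whose normal turns strictly monotonically. It bounds a strictly convex $G$-invariant body $K\supset[-1,1]^2$.

The normal at $z(t)$ is proportional to $(g(t),1)$, so Lemma \ref{lem:g}(ii) gives $K\in C^{1,\omega}$. If $\alpha>0$ it also gives the left inequality in \eqref{eqn:twosided}. Indeed, the shorter arc between two points of $\partial K$ turns by at most $\pi$, and it contains a subarc of comparable length lying in one of the eight pieces.

The cone over our arc is $\Sigma=\{y:0\le y_1\le y_2\}$, and $\|\lambda z(t)\|_K=\lambda$ for $\lambda\ge0$. We record directions by $\varrho(y)=y_1/y_2$. Since $1\le z_2(t)\le2$, the quantity
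\begin{equation}\label{eqn:h}
h(t)=z_2(t)+tg(t)
\end{equation}
lies in $[1,3]$, and $\frac{d}{dt}\varrho(z(t))=h(t)/z_2(t)^2$. Thus $t\mapsto\varrho(z(t))$ is bi-Lipschitz with absolute constants.

\subsection{Approximation of the circle}\label{sec:circle}
The circle of radius $\sqrt2$ corresponds to the slope function $g_*(t)=t(2-t^2)^{-1/2}$, whose derivative lies in $[2^{-1/2},2]$. We can therefore choose $m_0$ large and $w_0$ as in \S\ref{sec:param} so that $\|g_0-g_*\|_\infty$ is as small as we please. By Lemma \ref{lem:g}(i), $\|g-g_0\|_\infty\le3\ell_1\le3\cdot2^{-m_0}$. If $0<\beta<\beta'<\alpha$, then Lemma \ref{lem:g}(ii) bounds $g$ in $C^{\beta'}$ independently of $w_0$. By interpolation $\|g-g_*\|_{C^\beta}$ can be made arbitrarily small. This proves the approximation statement in Proposition \ref{prop:main}.

\section{Construction of the set}\label{sec:set}

For $i=1,2$ let $E_i$ be the compact set of all sums $\sum_{n\ge1}d_n2^{-n}$ with $d_n\in\{0,1\}$, subject to the following restrictions for every $j\ge1$:
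\begin{itemize}
\item[--] in both sets, $d_n=0$ for $b_j<n\le n_j$;
\item[--] if $j$ is even, then $d_n=0$ for $n_j+e_j<n\le m_j$ in $E_1$, and $d_n=0$ for $n_j+e_j+k_j<n\le m_j$ in $E_2$;
\item[--] if $j$ is odd, the same holds with $E_1$ and $E_2$ interchanged.
\end{itemize}
Put $E=E_1\times E_2$ and
\[
A=E-E=(E_1-E_1)\times(E_2-E_2),\qquad A'=(E_2-E_2)\times(E_1-E_1).
\]
Since $0\in E$, we have $E\subset A$. Let $B_j=A$ for even $j$ and $B_j=A'$ for odd $j$.

Let $\cQ_j$ be the family of squares $v+[-L_j,L_j]^2$ with $v\in2^{-b_j}\Z^2\cap[-1,1]^2$. By the first restriction $\cQ_j$ covers $B_j$ as well as $E$, and
\begin{equation}\label{eqn:Qcount}
\#\cQ_j\lesssim2^{s_jn_j}.
\end{equation}
By the other two restrictions, every $y\in B_j$ satisfies
\begin{equation}\label{eqn:grid}
\dist(y_1,2^{-n_j-e_j}\Z)\le\delta_j,\qquad\dist(y_2,2^{-n_j-e_j-k_j}\Z)\le\delta_j.
\end{equation}

\begin{lem}\label{lem:dim}
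$\dimH E=2-\alpha$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eqn:Qcount}. For the lower bound let $F(n)$ be the number of unrestricted digits in positions $1,\dots,n$, counted over both coordinates. Then
\begin{align*}
F(n_j)&\ge2(b_j-m_{j-1})\ge s_jn_j-2m_{j-1}-2,\\
F(m_j)&=F(n_j)+2e_j+k_j\ge s_jm_j-2m_{j-1}-4.
\end{align*}
By \eqref{eqn:order}, $F(n)\ge(s_j-1/j)n$ for $n=n_j$ and $n=m_j$. On each of the intervals $[m_{j-1},n_j]$ and $[n_j,m_j]$ the increments of $F$ are nonincreasing, so $F$ is concave there. It follows that $\liminf_nF(n)/n\ge2-\alpha$.

Choose the unrestricted digits independently and uniformly. The resulting probability measure on $E$ gives mass $\lesssim2^{-F(n)}$ to each square of side $2^{-n}$. The mass distribution principle yields $\dimH E\ge2-\alpha$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}: Sides and corners}\label{sec:cover}

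It remains to choose the $u_j$ and to prove \eqref{eqn:null}. For a compact set $B$ and $x\in\R^2$ put
\[
\mathcal D_x(B)=\{\|y-x\|_K:y\in B,\ y-x\in\Sigma\}.
\]
Let $\cC_j$ be the cone of all $\lambda z(t)$ with $\lambda\ge0$ and $t$ in a corner of generation $j$. Let $Y_j(x)$ be the number of squares $Q\in\cQ_j$ which satisfy $\dist(Q,x)\ge1/j$ and meet $x+\cC_j$.

\begin{prop}[Sides]\label{prop:sides}
For every choice of the $u_i$ and all $|x|\le j$,
\[
|\mathcal D_x(B_j)|\lesssim1/j+L_jY_j(x).
\]
\end{prop}

\begin{prop}[Corners]\label{prop:corners}
The numbers $u_j$ can be chosen so that for every $j$
\[
L_jY_j(0)\lesssim1/j,\qquad\int_{|x|\le j}L_jY_j(x)\,dx\lesssim1/j.
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:main} given Propositions \ref{prop:sides} and \ref{prop:corners}}
Let $j\to\infty$ through the even integers and through the odd integers. For $B=A$ and $B=A'$ we obtain
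\[
|\mathcal D_0(B)|=0,\qquad\int_{|x|\le R}|\mathcal D_x(B)|\,dx=0\quad\text{for every }R.
\]
The norm is $G$-invariant, and the images of $\Sigma$ under $G$ cover the plane. Hence
\[
\Delta_{K,x}(A)=\bigcup_{\sigma\in G}\mathcal D_{\sigma x}(\sigma A).
\]
Each $\sigma A$ equals $A$ or $A'$, because the sets $E_i-E_i$ are symmetric. Thus $\Delta_{K,x}(A)$ is a null set for $x=0$ and for almost every $x$. Since $\Delta_K(E)=\Delta_{K,0}(A)$ and $E\subset A$, this is \eqref{eqn:null}. The other assertions were proved in \S\ref{sec:ball}, \S\ref{sec:circle} and Lemma \ref{lem:dim}.\qed

\subsection{Proof of Proposition \ref{prop:sides}}
The squares $Q\in\cQ_j$ with $\dist(Q,x)<1/j$ contribute only distances of size $O(1/j)$. Each of the $Y_j(x)$ remaining squares which meet $x+\cC_j$ contributes an interval of length $O(L_j)$.

Let $Q$ be any other square in $\cQ_j$. On $Q\cap(x+\Sigma)$ the function $y\mapsto\varrho(y-x)$ varies by $O(jL_j)$, which is $O(\ell_j)$ by \eqref{eqn:order}. So there are $O(1)$ sides $Z$ of generation $j$ such that every $y\in Q\cap(x+\Sigma)$ can be written as
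\[
y-x=\lambda z(t),\qquad\lambda=\|y-x\|_K\le j+3,
\]
with $t$ in one of them.

Fix such a side $Z$. It contains a point $t_0\in\frac12\ell_j\Z$. Put $p=g(t_0)$ and $h=h(t_0)\in[1,3]$, as in \eqref{eqn:h}. By Lemma \ref{lem:g}(iii), $|z_2(t)+pt-h|\le C_j\delta_j$ for $t\in Z$. Multiplying by $\lambda/h$ gives
\begin{equation}\label{eqn:linear}
\Big|\,\|y-x\|_K-\frac{(y_2+py_1)-(x_2+px_1)}{h}\Big|\le C_j\delta_j.
\end{equation}
By Lemma \ref{lem:g}(i), $p\in2^{-k_j}D_j^{-1}\Z\cap[0,1]$. Hence \eqref{eqn:grid} shows that for $y\in B_j$
\[
\dist\big(y_2+py_1,\ 2^{-n_j-e_j-k_j}D_j^{-1}\Z\big)\le2\delta_j.
\]
For $y\in Q$ the number $y_2+py_1$ lies in an interval of length $O(2^{-n_j})$. By \eqref{eqn:linear}, the distances contributed by the pair $(Q,Z)$ are therefore covered by $O(D_j2^{e_j+k_j})$ intervals of length $C_j\delta_j$.

By \eqref{eqn:Qcount}, all such pairs together contribute a set of measure at most $C_j2^{s_jn_j+e_j+k_j-m_j}$. Using the definition of $e_j$, then \eqref{eqn:asymp}, and then $2-s_j>\alpha_j$, we get
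\begin{align*}
s_jn_j+e_j+k_j-m_j&\le\tfrac12\big(s_jn_j+k_j-(2-s_j)m_j\big)\\
&\le\frac{n_j}2\Big(s_j+\alpha_j-\frac{2(2-s_j)}{\alpha_j}\Big)+C_j\\
&\le\frac{n_j}2(s_j+\alpha_j-2)+C_j=-\theta_jn_j+C_j.
\end{align*}
By \eqref{eqn:large} this contribution is at most $1/j$.\qed

\subsection{Proof of Proposition \ref{prop:corners}}\label{sec:shift}
By \eqref{eqn:Qcount} and \eqref{eqn:asymp},
\begin{equation}\label{eqn:cornercount}
L_j\cdot\frac{L_j}{\ell_j}\,\#\cQ_j\lesssim2^{(s_j+\alpha_j-2)n_j}=2^{-2\theta_jn_j}.
\end{equation}

The integral estimate holds for every choice of the $u_i$. The cone $\cC_j$ is a union of $2/\ell_j$ sectors of aperture $O(L_j)$. So for each $Q\in\cQ_j$ the set $\{|x|\le j\}\cap(Q-\cC_j)$ has area $O(j^2L_j/\ell_j)$. Now sum over $Q$ and use \eqref{eqn:cornercount} and \eqref{eqn:large}.

For the estimate at the origin we choose the $u_j$ successively. Suppose that $u_1,\dots,u_{j-1}$ are fixed. By Lemma \ref{lem:g}(i), the values $z(a)$ and $g(a)$ for $a\in\ell_j\Z\cap[0,1]$ are then determined, whatever the later choices are. For such $a$ and for $0\le u\le\ell_j/2$ define
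\[
z_a^\pm(u)=z(a)\pm u\,(1,-g(a)).
\]
Each corner of generation $j$ is joined to some $a\in\ell_j\Z$ by a side of length $u_j$. By Lemma \ref{lem:g}(iii) and $C_j\delta_j\le L_j$, the image of that corner under $z$ lies within distance $O(L_j)$ of one of the points $z_a^\pm(u_j)$.

For each $Q\in\cQ_j$ which meets $\Sigma$ and has $\dist(Q,0)\ge1/j$, fix a point $y_Q\in Q\cap\Sigma$. If $Q$ meets $\cC_j$, then $u=u_j$ satisfies
\begin{equation}\label{eqn:bad}
|\varrho(y_Q)-\varrho(z_a^\pm(u))|\le C_0\,jL_j\quad\text{for some $a$ and some sign},
\end{equation}
where $C_0$ is an absolute constant. For $u\in\mathcal U_j$ let $X(u)$ be the number of squares $Q$ for which \eqref{eqn:bad} holds. Then $Y_j(0)\le X(u_j)$, and the function $X$ depends only on choices already made.

The second coordinate of $z_a^\pm(u)$ lies in $[\frac12,3]$, and
\[
\frac{d}{du}\varrho(z_a^\pm(u))=\pm\frac{h(a)}{(z_a^\pm(u))_2^2}.
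\]
This derivative has constant sign and is comparable to $1$ in size. The numbers $\varrho(z(a))$ are $\gtrsim\ell_j$ separated, and $jL_j\le\ell_j$. Hence for fixed $Q$ only $O(1)$ values of $a$ can occur in \eqref{eqn:bad}, and for each of them only $O(j)$ values of $u\in\mathcal U_j$. Since $\#\mathcal U_j=\ell_j/(2L_j)$, the mean of $X$ over $\mathcal U_j$ is $\lesssim j(L_j/\ell_j)\#\cQ_j$.

Choose $u_j$ to minimize $X$. By \eqref{eqn:cornercount} and \eqref{eqn:large},
\[
L_jY_j(0)\lesssim j\,2^{-2\theta_jn_j}\le1/j.
\]
This proves Proposition \ref{prop:corners}.\qed

\end{document}
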